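\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{Pinning Weakly Coupled Complex Networks by a Single Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} One controller is known to pin a network of identical nodes when the coupling is strong enough. We determine how much coupling is actually needed. Let $c$ be the coupling strength, and let $\rho$ be the slowest decay rate among the modes of the coupling matrix that are uncontrollable from the pinned node. One controller can pin the network globally, for every node dynamics with Lipschitz constant $L$, if and only if $c\rho>L$. A linear controller with time-varying gains suffices. If the pinned node reaches all other nodes, then $\rho=\infty$ for almost all edge weights, and every $c>0$ is enough. We also prove that Kalman's rank condition on the coupling matrix makes the nonlinear network exactly controllable in any time, and we find the exact threshold for a controller that measures only the pinned node.

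\section{Introduction}

Arrays of circuits, groups of neurons and teams of vehicles are often modeled as identical dynamical systems placed at the nodes of a graph. Usually only a few of the nodes can be actuated. With an input $u$ at the first node alone, the standard model is
\begin{equation}\label{net}
\frac{dx_i}{dt}=f(x_i,t)+c\sum_{j=1}^m a_{ij}x_j+\delta_{i1}u,\qquad i=1,\dots,m .
\end{equation}
Here $x_i,u\in R^n$ and $c>0$. The coupling matrix $A=(a_{ij})$ has zero row sums and $a_{ij}\ge0$ for $i\ne j$, and it need not be symmetric. We assume that $f$ is continuous and that, for some $L>0$,
\begin{equation}\label{lip}
|f(x,t)-f(y,t)|\le L|x-y| .
\end{equation}
To pin the network to a solution $s(t)$ of $\dot s=f(s,t)$ is to make $x_i(t)-s(t)\to0$ for all $i$.

Pinning of complex networks was studied in \cite{WC,LWC}. In the paper \cite{CLL}, Chen, Liu and Lu proved that the single controller $u=-c\varepsilon(x_1-s)$ succeeds if node 1 reaches every node and $c$ is large. The size of $c$ has been a central concern since then \cite{Sor,YCL,LXL}. For controllers of this form the relevant quantity is $\lambda_g$, the smallest real part of an eigenvalue of $-A$ with its first row and column deleted. For symmetric $A$, the condition $c\lambda_g>L$ is sufficient if $\varepsilon$ is large \cite{LXL}. It cannot be relaxed, even if $\varepsilon$ varies in time: for $f=Lx$, $s=0$ and positive initial data, $x_1$ stays positive and only adds to the growth of the other nodes. Testing with the constant vector gives $\lambda_g\le|a_{11}|/(m-1)$. Thus, for a pinned node of fixed degree, the coupling must grow at least linearly with the size of the network. Adaptive schemes \cite{CLL,YCL} find a sufficient $c$ by increasing it, which is impossible when the coupling is given.

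Linear theory suggests a different answer. Controllability of a linear network is decided by Kalman's rank condition, which does not involve $c$ \cite{Rah,LSB,ZL}. Whether this says anything global about nonlinear networks has been disputed \cite{Sun,JL}. The classical theorems preserve controllability under bounded or sublinear perturbations \cite{Lukes,Dauer}, and (\ref{lip}) allows more than that. In the recent paper \cite{ZF}, the rank condition is shown to be insufficient for differential flatness of nonlinear consensus networks, and global flatness is obtained for a path driven from one end.

This leaves the question: for which $A$ and $c$ can one controller pin (\ref{net})? We answer it in terms of
\begin{equation}\label{rho}
\rho=\min\{-\mathrm{Re}\,\lambda:\ \eta A=\lambda\eta\ \text{ for a complex row }\eta\neq0\text{ with }\eta_1=0\},
\end{equation}
where $\min\emptyset=\infty$. The network can be pinned for every $f$ satisfying (\ref{lip}) if and only if $c\rho>L$ (Theorem 1). If node 1 reaches every node, then $\rho=\infty$ for almost all weights. In that case no condition on $c$ remains, even for nonlinear coupling (Theorem 2), and the network can be steered between any two states in any time (Theorem 3). Theorem 4 gives the threshold when only $x_1$ is measured.

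The proofs use large, fast excursions of the state to gain new control directions one at a time. This scheme comes from Jurdjevic and Kupka \cite{JK}; see \cite{CE} for polynomial networks. For a Lipschitz field, however, the nonlinear term is of the same order as the coupling term at every amplitude, and it may be much larger. We remove it by two observations. The controllable subspace of $(A,e_1)$ is spanned by nonnegative vectors. Along such a vector, averaging over many orders of magnitude of the amplitude makes $f$ act as a positively homogeneous map, which only pushes the state in a direction that is already controlled. We also average over translations. That device is familiar from dither \cite{ZS} and from the linearization of Lipschitz maps by invariant means \cite{BL}.

\section{Pin a complex network with a given coupling strength}

We write the states $x_i$ as rows of an $m\times n$ matrix $X$. The symbols $k,\beta,\eta$ denote rows of length $m$, while $\xi,w,e_i$ and $\one=[1,\dots,1]^\top$ denote columns. States carry the Euclidean (Frobenius) norm, and matrices acting on them carry the operator norm. If $F$ applies $f$ to each row, then (\ref{net}) reads
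\[
\dot X=F(X,t)+cAX+e_1u .
\]
Put $\K=\mathrm{span}\{e_1,Ae_1,\dots,A^{m-1}e_1\}$. We begin with some known linear facts (see \cite{Son,ZL}).

{\bf Proposition 1.}\quad
(i) The eigenvalues in (\ref{rho}) are those of the map $\beta\mapsto\beta A$ on the rows annihilating $\K$. Hence $\rho=\infty$ if and only if $\K=R^m$, which is Kalman's rank condition. If $\rho>0$, then $\one\in\K$.

(ii) Fix a directed or undirected graph in which node 1 reaches every node. Then $\rho=\infty$ for all edge weights outside a proper algebraic subset.

{\bf Proof:}\quad
(i) A left eigenvector annihilates $\K$ exactly when its first entry is zero. If $\rho>0$, the map is invertible. Every row annihilating $\K$ is then of the form $\beta A$, and so it annihilates $\one$.

(ii) The Kalman determinant is a polynomial in the weights. It suffices to make it nonzero with weights supported on a spanning tree rooted at node 1. Suppose this is done for a subtree with matrix $A'$, and attach a leaf to its node $p$ with weight $\varepsilon$. Divide the new coordinate by $\varepsilon$. As $\varepsilon\to0$, the new matrix tends to
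$\left[\begin{smallmatrix}A'&0\\ e_p^\top&0\end{smallmatrix}\right]$.
Suppose that $(\eta,\zeta)$ is a left eigenvector of the limit with $\eta_1=0$. Then $\zeta\ne0$ by the choice of $A'$, so the eigenvalue is $0$ and $\eta A'+\zeta e_p^\top=0$. Multiplying by $\one$ gives $\zeta=0$, a contradiction. The rank condition therefore holds in the limit, and hence for small $\varepsilon>0$. \eop

The next two lemmas average a Lipschitz map over amplitudes and over translations. The averaging points do not depend on the map.

{\bf Lemma 1.}\quad
Let $\xi_1,\dots,\xi_m\ge0$ and $\varepsilon>0$. There are positive numbers $\mu_1,\dots,\mu_N$ with mean $1$ such that every $\Lambda$-Lipschitz $\varphi:R^n\to R^n$ with $\varphi(0)=0$ satisfies
\begin{equation}\label{scale}
\Big|\frac1N\sum_{l=1}^N\big[\varphi(\xi_i\mu_lv)-\xi_i\varphi(\mu_lv)\big]\Big|\le\varepsilon\Lambda|v|
\qquad\text{for all $v$ and $i$.}
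\end{equation}

{\bf Proof:}\quad
Take a rational $\theta>1$ and an integer $K\ge1$, and put $\kappa=K^{-1}\sum_{j=0}^{K-1}\theta^{-j}$. Form a list in which $\kappa\theta^j$ occurs with the rational relative frequency $\theta^{-j}/(\kappa K)$, for $0\le j<K$. Its mean is $1$. With $a=\xi_i$ and $y=\kappa v$, the average in (\ref{scale}) equals
\[
\frac1{\kappa K}\sum_{j=0}^{K-1}\theta^{-j}\big[\varphi(a\theta^jy)-a\varphi(\theta^jy)\big].
\]
This vanishes for $a=0$, and it is $2\Lambda|v|$-Lipschitz in $a$. Put $\psi_j=\theta^{-j}\varphi(\theta^jy)$, so that $|\psi_j|\le\Lambda|y|$. If $a=\theta^r$ with $r$ an integer, the sum is $\theta^r\sum_j(\psi_{j+r}-\psi_j)$, which telescopes. Hence, for every integer $r$, the left side of (\ref{scale}) is at most
\[
2\Lambda|v|\big(|a-\theta^r|+|r|\theta^r/K\big).
\]
Choose $\theta$ so that each positive $\xi_i$ is within $\varepsilon/4$ of an integer power of $\theta$. Then choose $K$ large. \eop

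{\bf Lemma 2.}\quad
Let $p\ge1$ and $r,\varepsilon>0$. There are rows $v_1,\dots,v_N\in R^p$ with the following property. For every $\Lambda$-Lipschitz $\varphi:R^p\to R^n$ there is a $p\times n$ matrix $\Gamma$ with $|\Gamma|\le\Lambda$ and
\[
\Big|\frac1N\sum_{l=1}^N\big[\varphi(v_l+d)-\varphi(v_l)\big]-d\,\Gamma\Big|\le\varepsilon\Lambda\qquad\text{for }|d|\le r .
\]

{\bf Proof:}\quad
The mean of $\varphi(v+d)$ over $v\in[0,a]^p$ is a $C^1$ function of $d$. Its derivative is the mean of $D\varphi$ over $d+[0,a]^p$. Let $\Gamma$ be this derivative at $d=0$. For $|d|\le r$, the two cubes differ in a fraction $O(r/a)$ of their volume, so the derivative is within $O(\Lambda r/a)$ of $\Gamma$. Fix $a$ large, and let the $v_l$ be the centers of a fine partition of $[0,a]^p$ into equal cubes. \eop

We now study the auxiliary closed-loop system
\begin{equation}\label{aux}
\dot X=G(X,t)+cAX+e_1k(t)X ,
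\end{equation}
where $G$ applies a map $g$ to each row. Fix $b\ge0$ and write $\sz X=|X|+b$. We call $g$ \emph{admissible} if it is continuous, satisfies (\ref{lip}), and has $|g(0,t)|\le b$. Two settings are treated together.
\begin{itemize}
\item[(R)] A \emph{schedule} of length $\tau$ is a step function $k$ on $[0,\tau]$, drawn at random from a finite list. Successive schedules are drawn independently, and $g$ does not depend on the draws.
\item[(D)] A schedule is one deterministic step function, and the expectation $\E$ may be ignored. An admissible $g$ must also satisfy
\begin{equation}\label{mod}
|g(x,t)-g(x,t')|\le\omega(|t-t'|)\,|x|
\end{equation}
for a fixed nondecreasing $\omega$ with $\omega(0+)=0$.
\end{itemize}

An $m\times m$ matrix $M$ is \emph{attainable} if, for every $\varepsilon>0$ and every sufficiently small $\tau>0$, there is a schedule of length $\tau$ which, when started at time $t_0$, gives
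\[
\E|X(t_0+\tau)-MX(t_0)|\le\varepsilon\sz{X(t_0)}
\]
for all admissible $g$, all $t_0$ and all $X(t_0)$. By concatenation, a product of attainable matrices is attainable.

Let $W$ be a subspace of $R^m$, and let $\Pi$ be the orthogonal projection onto $W^\perp$. A \emph{projection along $W$} is a projection with kernel $W$, that is, a matrix $M$ with $M\Pi=M$ and $\Pi M=\Pi$. We call $W$ \emph{fast} if every projection along $W$ is attainable. The components of the state in a fast subspace can be used as inputs for the other components, in the following sense.

{\bf Lemma 3.}\quad
Let $W$ be fast, and let $M_1,\dots,M_N$ be projections along $W$. Put
\[
H_l(Z,t)=\Pi\big[G(M_lZ,t)+cAM_lZ\big],\qquad H=\frac1N\sum_{l=1}^NH_l .
\]
Let $Z(t)$ solve $\dot Z=H(Z,t)$ with $Z(t_0)=\Pi X(t_0)$. For all $T,\varepsilon>0$ there is a schedule of length $T$ such that
\[
\E|X(t_0+T)-Z(t_0+T)|\le\varepsilon\sz{X(t_0)}
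\]
for all admissible $g$, all $t_0$ and all $X(t_0)$.

{\bf Proof:}\quad
Let $h=T/\nu<1/2$ with $\nu$ an integer. Put $t_j=t_0+jh$, $I_j=[t_j,t_{j+1}]$ and $X_j=X(t_j)$. In (R), draw indices $l_j$ independently and uniformly from $\{1,\dots,N\}$. In (D), let $l_j$ run through $1,\dots,N$ cyclically. Choose $\tau\le h^2$ so that $\Pi$ and all $M_l$ are attained in time $\tau$ with accuracy $h^2$. On $I_j$, run the schedule for $M_{l_j}$, then set $k=0$ for time $h-2\tau$, and then run the schedule for $\Pi$.

Below, $C$ denotes constants independent of $h$, $g$, $t_0$ and $X_0$. The middle stage takes a state $Y$ to $Y+\int_{I_j}[G(Y,t)+cAY]dt$, with an error at most $Ch^2\sz Y$. Since $\Pi M_l=\Pi$, the three stages give
\begin{equation}\label{euler}
X_{j+1}=\Pi X_j+\int_{I_j}H_{l_j}(X_j,t)\,dt+r_j,\qquad \E|r_j|\le Ch^2\,\E\sz{X_j}.
\end{equation}
Thus $\E\sz{X_{j+1}}\le(1+Ch)\E\sz{X_j}$, and $\E\sz{X_j}\le C\sz{X_0}$ for $j\le\nu$. Also $|Z|+|\dot Z|\le C\sz{X_0}$. Put
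\[
d_j=\Pi X_j-Z(t_j),\qquad D_j=\int_{I_j}\big[H_{l_j}(Z(t),t)-H(Z(t),t)\big]dt .
\]
The maps $H_l$ are Lipschitz in the state, and $H_l(X,t)=H_l(\Pi X,t)$. So (\ref{euler}) yields
\begin{equation}\label{gron}
\E|d_j|\le Ch\sum_{i<j}\E|d_i|+\E\Big|\sum_{i<j}D_i\Big|+Ch\sz{X_0}.
\end{equation}

We have $|D_i|\le Ch\sz{X_0}$. In (R), the curve $Z(t)$ is not random, so the $D_i$ are independent with mean zero. The middle term in (\ref{gron}) is then at most $C\sqrt h\sz{X_0}$. In (D), freeze $Z(t)$ and $t$ at the start of each complete cycle of $N$ intervals. The frozen terms of a cycle add up to zero. By (\ref{mod}), the middle term is at most $C(h+\omega(Nh))\sz{X_0}$.

The discrete Gronwall inequality now gives $\E|d_\nu|\le o(1)\sz{X_0}$ uniformly as $h\to0$. Finally, $(I-\Pi)X_\nu=(I-\Pi)r_{\nu-1}$ by (\ref{euler}). \eop

All our theorems rest on the next proposition. It places no restriction on $c$ or $L$.

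{\bf Proposition 2.}\quad In both settings, $\K$ is fast.

{\bf Proof:}\quad
\emph{Step 1: $\mathrm{span}\{e_1\}$ is fast.} A projection along this line has the form $M=I-e_1\beta$ with $\beta e_1=1$. Apply $k=-\lambda\beta$ for time $S/\lambda$. In the time $\sigma=\lambda(t-t_0)$ we have
\[
dX/d\sigma=-e_1\beta X+O(\sz X/\lambda),
\]
and $\exp(-Se_1\beta)=M+e^{-S}e_1\beta$. Taking $S$ large and then $\lambda$ large shows that $M$ is attainable.

\emph{Step 2: if $W$ is fast and $\xi\in W$ has nonnegative entries, then $W'=W+\mathrm{span}\{A\xi\}$ is fast.} Put $w=c\Pi A\xi\in W'$. We may assume $w\neq0$. Let $M$ be a projection along $W'$. The matrix $\Pi(I-M)$ has range in $\Pi W'=\mathrm{span}\{w\}$, vanishes on $W$, and fixes $w$. Hence there is a row $\beta$ with
\[
\Pi-\Pi M=w\beta,\qquad\beta\Pi=\beta,\qquad\beta w=1 .
\]
Given $\varepsilon,\lambda>0$, take the numbers $\mu_l$ from Lemma 1 and put
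\[
M_l=\Pi-\lambda\mu_l\,\xi\beta .
\]
These are projections along $W$. We compute the field $H$ of Lemma 3 at a point $Z=\Pi Z$ with rows $z_i$. Write $v=-\lambda\beta Z$ and $\varphi=g(\cdot,t)-g(0,t)$. Then $M_lZ=Z+\mu_l\xi v$. The $i$th row of $G(M_lZ,t)$ differs from $\varphi(\xi_i\mu_lv)$ by at most $L|z_i|+b$. By Lemma 1,
\begin{equation}\label{key}
\frac1N\sum_lG(M_lZ,t)=\xi\cdot\frac1N\sum_l\varphi(\mu_lv)+O\big(\varepsilon|v|+\sz Z\big).
\end{equation}
The first term on the right is annihilated by $\Pi$, because $\xi\in W$. Since the $\mu_l$ have mean $1$, the coupling contributes $c\Pi AZ+wv$ to $H$. In the time $\sigma=\lambda(t-t_0)$, the equation $\dot Z=H(Z,t)$ therefore becomes
\begin{equation}\label{red}
dZ/d\sigma=-w\beta Z+O\big((\varepsilon+1/\lambda)\sz Z\big).
\end{equation}
The implied constant is independent of $\varepsilon$, $\lambda$, $g$ and $t$. Moreover,
\[
\exp(-Sw\beta)\,\Pi=\Pi M+e^{-S}w\beta .
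\]
Take $S$ large, then $\varepsilon$ small, and then any sufficiently large $\lambda$. Gronwall's inequality and Lemma 3 with $T=S/\lambda$ show that $\Pi M$ is attainable.

The range of $M$ meets $W$ only in $0$. So some projection $M'$ along $W$ fixes this range pointwise. Then $M=M'M=M'(\Pi M)$ is a product of attainable matrices.

\emph{Step 3.} Choose $a$ so that $A+aI$ has nonnegative entries. The vectors $\xi^{(j)}=(A+aI)^je_1$ are nonnegative. The spaces $W_j=\mathrm{span}\{\xi^{(0)},\dots,\xi^{(j)}\}$ satisfy $W_{j+1}=W_j+\mathrm{span}\{A\xi^{(j)}\}$. By Steps 1 and 2, $W_{m-1}=\K$ is fast. \eop

From now on, $\Pi$ is the orthogonal projection onto $\K^\perp$.

\subsection{Pin a complex network with a time-varying linear controller}

Put $\delta X=X-\one s$, and apply at node 1 the controller
\begin{equation}\label{ctrl}
u=k(t)\,\delta X=\sum_{j=1}^mk_j(t)\big(x_j-s(t)\big).
\end{equation}

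{\bf Theorem 1.}\quad Suppose $c\rho>L$, and let $0<\gamma<c\rho-L$.

(a) There are $T,C>0$ and a probability distribution on finitely many step functions on $[0,T]$, depending only on $cA,L,n,\gamma$, with the following property. Let $k$ be drawn from it independently on successive intervals of length $T$. Then
\begin{equation}\label{decay}
\E|\delta X(t)|\le Ce^{-\gamma t}|\delta X(0)|
\end{equation}
for every $f$ satisfying (\ref{lip}), every solution $s$ and every initial state. In particular, $\delta X(t)\to0$ exponentially with probability one.

(b) Let $f$ be autonomous. Suppose that $s$ is an equilibrium, or that $s$ is bounded and $f$ is $C^1$ near the closure of its orbit. Then (\ref{decay}) holds with a deterministic periodic step function $k$. For an equilibrium, $k$ depends only on $cA,L,n,\gamma$.

Conversely, suppose $c\rho\le L$, and let $f=Lx$, $s=0$. Then there are initial states from which no input at node 1 pins the network.

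{\bf Proof:}\quad
The error $\delta X$ satisfies (\ref{aux}) with $g(x,t)=f(x+s(t),t)-f(s(t),t)$ and $b=0$. We use setting (R) for (a) and setting (D) for (b). For an equilibrium, (\ref{mod}) holds with $\omega=0$. In the other case of (b), $\dot s$ is bounded. For $|x|$ below a fixed small radius, (\ref{mod}) follows from the uniform continuity of $Df$ near the orbit. For larger $|x|$ it follows from $|g(x,t)-g(x,t')|\le2L|s(t)-s(t')|$.

It is enough to find $T$ and a schedule of length $T$ such that, for all $t_0$,
\begin{equation}\label{block}
\E|\delta X(t_0+T)|\le e^{-\gamma T}|\delta X(t_0)| .
\end{equation}
Indeed, the gains are bounded, so repeating the schedule gives (\ref{decay}). Also $\sum_je^{\gamma jT/2}|\delta X(jT)|$ then has finite mean, which gives the almost sure statement.

If $\rho=\infty$, the zero matrix is a projection along $\K=R^m$. It is attainable by Proposition 2, and (\ref{block}) follows.

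Let $\rho<\infty$, and choose $\rho'<\rho$ with $c\rho'-L>\gamma$. By Proposition 1, the eigenvalues of $\Pi A$ on $\K^\perp$ have real parts at most $-\rho$. Lyapunov's theorem gives rows $\beta_r$ annihilating $\K$ such that $V(Z)=\sum_r|\beta_rZ|^2$ is positive definite on $\{Z=\Pi Z\}$, and on this space
\begin{equation}\label{lyap}
\sum_r(\beta_rAZ)(\beta_rZ)^\top\le-\rho'V(Z).
\end{equation}
Apply Lemma 2 with $p=m$, a radius at least $1$ and at least every $|\beta_r|$, and a small $\varepsilon$. Call the resulting rows $\eta_1,\dots,\eta_N$. Since $\one\in\K$, the matrices $M_l=\Pi+\one\eta_l\Pi$ are projections along $\K$.

Fix $Z=\Pi Z$ and $t$. The map $\varphi(\eta)=g(\eta Z,t)$ is $L|Z|$-Lipschitz, and the $i$th row of $G(M_lZ,t)$ is $\varphi(\eta_l+e_i^\top)$. Put
\[
\Delta(\beta)=\frac1N\sum_l\big[\varphi(\eta_l+\beta)-\varphi(\eta_l)\big].
\]
Then $|\Delta(\beta)|\le L|\beta Z|$. By Lemma 2, $\Delta$ is within $\varepsilon L|Z|$ of a linear map on the chosen ball. Using $\beta_r\one=0$ and $A\one=0$, we obtain
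\[
\beta_rH(Z,t)=c\beta_rAZ+\sum_i(\beta_r)_i\,\Delta(e_i^\top)=c\beta_rAZ+\Delta(\beta_r)+O(\varepsilon|Z|).
\]
Together with (\ref{lyap}), this shows that along $\dot Z=H(Z,t)$,
\[
\dot V\le-2\big(c\rho'-L-O(\varepsilon)\big)V .
\]
For small $\varepsilon$ we get $|Z(t_0+T)|\le C_1e^{-\gamma'T}|Z(t_0)|$ with $\gamma'>\gamma$, uniformly in $g$ and $t_0$. Choose $T$ so that $C_1e^{-\gamma'T}\le e^{-\gamma T}/2$. Proposition 2 and Lemma 3, with accuracy $e^{-\gamma T}/2$, give (\ref{block}).

For the converse, take $\eta$ and $\lambda$ attaining the minimum in (\ref{rho}). For every input, $\eta X(t)=e^{(L+c\lambda)t}\eta X(0)$. This does not tend to zero unless $\eta X(0)=0$. \eop

{\bf Remark 1.}\quad The last identity also shows that no rate above $c\rho-L$ can be guaranteed. When $\rho=\infty$, every rate is possible at every $c>0$. By Proposition 1, this is the case for almost all weights on any graph in which node 1 reaches every node.

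\subsection{Pin a complex network with weak nonlinear coupling}

Next consider
\begin{equation}\label{nonlin}
\frac{dx_i}{dt}=f(x_i,t)+c\sum_{j=1}^ma_{ij}\,q(x_j)+\delta_{i1}u ,
\end{equation}
where $q:R^n\to R^n$ is $L'$-Lipschitz and $(q(x)-q(y))(x-y)^\top\ge\alpha|x-y|^2$ with $\alpha>0$. This includes linear coupling through any positive definite inner matrix.

{\bf Theorem 2.}\quad If $\rho=\infty$, then Theorem 1(a) holds for (\ref{nonlin}) for all $c,\gamma>0$. The gains depend on $q$ only through $L'$ and $\alpha$. If $f$ is autonomous and $s$ is an equilibrium, they can be taken deterministic and periodic.

{\bf Proof:}\quad
In (\ref{aux}), the term $cAX$ becomes $cAQ(X,t)$, where $Q$ applies $\tilde q(x,t)=q(x+s(t))-q(s(t))$ to each row. Lemma 3, with the same change in $H_l$, and Step 1 of Proposition 2 hold as before. Their proofs use only the Lipschitz bound for the uncontrolled field and, in (D), its continuity in time.

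In Step 2, apply Lemma 1 to $\tilde q$ as well as to $g$. As in (\ref{key}),
\[
\frac1N\sum_lQ(M_lZ,t)=\xi\,\bar q(v,t)+O(\varepsilon|v|+|Z|),\qquad\bar q(v,t)=\frac1N\sum_l\tilde q(\mu_lv,t).
\]
The $\mu_l$ are positive with mean $1$, so $\bar q$ is $L'$-Lipschitz in $v$ and $\bar q(v,t)v^\top\ge\alpha|v|^2$. The leading term in (\ref{red}) becomes $\lambda^{-1}w\,\bar q(-\lambda\beta Z,t)$. Its Lipschitz constant is bounded independently of $\lambda$ and $\varepsilon$. Along its flow, $(I-w\beta)Z$ is constant and $|\beta Z|$ decays at least as fast as $e^{-\alpha\sigma}$. So this flow again carries $\Pi X(t_0)$ to $\Pi MX(t_0)$ at a uniform exponential rate, and the rest of Proposition 2 is unchanged. The zero matrix is therefore attainable, which gives (\ref{block}). \eop

\subsection{Pin a complex network in finite time}

We return to (\ref{net}). In this subsection and the next, $f$ is autonomous and known to the controller.

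{\bf Proposition 3.}\quad For every $\varepsilon>0$ and every sufficiently small $\tau>0$, there is a continuous map $\Psi$ on pairs of states such that
\[
|\Psi(X,Y)-\Pi X-(I-\Pi)Y|\le\varepsilon\big(|X|+|Y|+|f(0)|\big),
\]
and such that some piecewise continuous input steers (\ref{net}) from $X$ to $\Psi(X,Y)$ in time $\tau$.

{\bf Proof:}\quad
Add $m$ fictitious isolated nodes with dynamics $f$ and initial state $Y$. The enlarged coupling matrix is $A\oplus0$, and its controllable subspace is $\K\oplus0$. The map $(X,Y)\mapsto(\Pi X+(I-\Pi)Y,\,Y)$ is a projection along this subspace. Apply Proposition 2 in setting (D), with $g=f$, $b=|f(0)|$ and $\omega=0$. Let $\Psi(X,Y)$ be the state of the original nodes at the end of the schedule. \eop

{\bf Theorem 3.}\quad The following are equivalent.

(i) $\mathrm{rank}\,[e_1,Ae_1,\dots,A^{m-1}e_1]=m$.

(ii) For every globally Lipschitz $f:R^n\to R^n$, all $c,T>0$ and all states $X^0,X^1$, some piecewise continuous input steers (\ref{net}) from $X^0$ to $X^1$ in time $T$.

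{\bf Proof:}\quad
The case $f=0$ shows that (ii) implies (i). Assume (i), so that $\Pi=0$. Take $\Psi$ from Proposition 3 with $\varepsilon=1/2$ and $\tau<T$. Let $X$ be the state reached from $X^0$ at time $T-\tau$ with $u=0$. The continuous map
\[
Y\mapsto X^1+Y-\Psi(X,Y)
\]
sends the closed ball of radius $2|X^1|+|X|+|f(0)|$ about $0$ into itself. By Brouwer's theorem it has a fixed point $Y$, and then $\Psi(X,Y)=X^1$. \eop

{\bf Remark 2.}\quad Take $X^1=\one s(T)$ and set $u=0$ afterwards. Then $x_i(t)=s(t)$ for all $i$ and all $t\ge T$.

\subsection{Pin a complex network by measuring a single node}

The controller (\ref{ctrl}) acts on one node but reads all of them, whereas the controller of \cite{CLL} reads only $x_1$. We now impose the same restriction. Define $\rho^*$ as in (\ref{rho}), with right eigenvectors in place of left ones. For symmetric $A$ we have $\rho^*=\rho$.

{\bf Theorem 4.}\quad Let $s$ be bounded, and let $f$ be $C^1$ near the closure of its orbit. Suppose
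\[
c\min(\rho,\rho^*)>L .
\]
Then for every $R>0$ there is a causal controller, measuring only $x_1$ and acting only on node 1, under which $\delta X(t)\to0$ exponentially whenever $|\delta X(0)|\le R$. If $c\min(\rho,\rho^*)\le L$, there is no such controller for $f=Lx$, $s=0$.

{\bf Proof:}\quad
Put $C_0=L+c|A|$. The difference $D$ of two solutions with the same input satisfies $|\dot D|\le C_0|D|$, however large the input is.

\emph{Step 1: a local controller.} The eigenvalues of $cA$ that are uncontrollable or unobservable from node 1 have real parts below $-L$. By pole shifting \cite{Son}, there are a row $k$ and a column $\ell$ such that all eigenvalues of $cA+e_1k$ and $cA+\ell e_1^\top$ have real parts below $-L$. Let $J(t)$ be the derivative of $f$ at $s(t)$, acting on rows. Use the observer and feedback
\[
\dot Y=YJ(t)+cAY+e_1u+\ell\big(e_1^\top Y-(x_1-s)\big),\qquad u=kY .
\]
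Stack $\delta X$ and $Y-\delta X$ into a matrix $U$. Then $\dot U=\mathcal AU+UJ(t)+o(|U|)$, uniformly in $t$, where $\mathcal A$ is block triangular with the two matrices above on its diagonal. The linear part has the solutions $e^{(t-t_0)\mathcal A}U(t_0)\Phi(t,t_0)$, where $\dot\Phi=\Phi J$ and $|\Phi|\le e^{L(t-t_0)}$. So it is uniformly exponentially stable. Hence there is $r_0>0$, independent of $t_0$, such that $|\delta X(t_0)|\le r_0$ and $Y(t_0)=0$ imply exponential convergence. It remains to enter this ball.

\emph{Step 2: an input that linearizes the network.} We claim that for all $T,\varepsilon>0$ there are an open-loop input on $[0,T]$ and a matrix $\Gamma$ with $|\Gamma|\le L$ such that
\begin{equation}\label{lin}
|\Pi\bar X(T)|\le\varepsilon,\qquad
\big|X(t)-\bar X(t)-e^{ctA}\,\delta X(0)\,e^{t\Gamma}\big|\le\varepsilon\quad(0\le t\le T).
\end{equation}
Here $\bar X$ is the solution with this input and $\bar X(0)=\one s(0)$, and $X$ is any solution with this input and $|\delta X(0)|\le R$.

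For any input, $D=X-\bar X$ satisfies $|D|\le R'=Re^{C_0T}$ and $|\dot D|\le C_0R'$. Apply Lemma 2 to $\varphi=f$, with radius $R'$ and accuracy $\varepsilon'$, to get $v_1,\dots,v_N$ and $\Gamma$. Divide $[0,T]$ into intervals $[t_j,t_{j+1}]$ of length $h$, and let $l_j$ run through $1,\dots,N$ cyclically. Since $\one\in\K$, Proposition 3 gives an input of duration at most $h^2$ that moves $\bar X(t_j)$ to within $h^2$ of $\Pi\bar X(t_j)+\one v_{l_j}$. Set $u=0$ on the rest of the interval.

Comparison with the synchronous solution starting at $\one v_{l_j}$ gives
\[
|\Pi\bar X(t_{j+1})|\le e^{C_0h}\big(|\Pi\bar X(t_j)|+h^2\big).
\]
As $\Pi\bar X(0)=0$, it follows that $\Pi\bar X(t_j)=O(h)$. Hence $\bar X(t)=\one v_{l_j}+O(h)$ on the $j$th interval, apart from an initial part of length at most $h^2$. The integrand below is bounded by $2LR'$ at all times. Freezing $D$ on each cycle of $N$ intervals, we find
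\[
\Big|\int_0^t\big[F(\bar X+D)-F(\bar X)-D\Gamma\big]dt'\Big|\le\sqrt m\,LT\varepsilon'+O(h).
\]
So $D$ satisfies the integral form of $\dot D=cAD+D\Gamma$ up to this error. Take $\varepsilon'$ small and then $h$ small. Gronwall's inequality proves (\ref{lin}).

\emph{Step 3: estimation and correction.} Let $P$ be the orthogonal projection onto
\[
\mathcal N=\{\xi:\ e_1^\top A^j\xi=0\ \text{for all }j\ge0\}.
\]
The eigenvalues of $A$ on $\mathcal N$ have real parts at most $-\rho^*$. Using also Proposition 1, we can fix $T$ with
\[
Re^{LT}\max\big(|e^{cTA}P|,\,|\Pi e^{cTA}|\big)\le r_0/16 .
\]
Apply the input of Step 2. The controller can compute $\bar X$, so it knows $(x_1-\bar x_1)e^{-t\Gamma}$. By (\ref{lin}), this signal is within $e^{LT}\varepsilon$ of $e_1^\top e^{ctA}\delta X(0)$. The linear map $\xi\mapsto e_1^\top e^{ctA}\xi\in L^2[0,T]$ has kernel $\mathcal N$. Its least-squares inverse, applied to each column, therefore gives a matrix $B$ with
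\[
|B-(I-P)\delta X(0)|\le C_T\varepsilon,
\]
where $C_T$ does not depend on $\varepsilon$ or $\Gamma$. Put $\tilde X=\bar X(T)+e^{cTA}Be^{T\Gamma}$. For small $\varepsilon$, (\ref{lin}) gives
\[
|X(T)-\tilde X|\le r_0/8,\qquad|\Pi X(T)|\le r_0/8,\qquad\text{and so}\quad|\Pi\tilde X|\le r_0/4 .
\]
By Proposition 3, choose an input that would move $\tilde X$ to within $r_0/8$ of $\Pi\tilde X+\one s(T)$. Take its duration $\tau$ so small that $e^{C_0\tau}\le2$ and $|\one(s(T+\tau)-s(T))|\le r_0/8$. Applied to the true state, it gives
\[
|\delta X(T+\tau)|\le r_0/4+r_0/8+r_0/4+r_0/8<r_0 .
\]
Now switch to the controller of Step 1.

\emph{Necessity.} The case $c\rho\le L$ is covered by Theorem 1. If $c\rho^*\le L$, a right eigenvector with first entry zero gives a real solution of the uncontrolled linear network that has $x_1\equiv0$ and does not tend to zero. Add a small multiple of it to the closed-loop solution starting at $0$. Neither the measurement nor the input changes, and the two closed-loop solutions cannot both tend to zero. \eop

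\section{Examples}

The following examples are exact calculations.

\subsection{The coupling is weak}

In \cite{CLL}, three Chua's circuits are pinned to $s=0$ with the coupling matrices
\[
\begin{pmatrix}-5.1&5&0.1\\5&-11&6\\0.1&6&-6.1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-2&1&1\\1&-2&1\\0&1&-1\end{pmatrix},
\]
using $c=10$ and $c=72$, respectively. The determinant of $[e_1,Ae_1,A^2e_1]$ is $152.39$ for the first matrix. It is $1$ for the second matrix and for its transpose. So $\rho=\rho^*=\infty$ in both cases. Chua's vector field is globally Lipschitz and is linear near $0$. By Theorems 1(b) and 4, both networks can be pinned to $0$ for every $c>0$. By Theorem 1(a), they can also be pinned to any chaotic solution.

For the complete graph with unit weights and $m\ge3$, the rank condition fails. Here $\lambda_g=1$ and $\rho=\rho^*=m$. The usual controller needs $c>L$, while the exact condition is $c>L/m$.

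\subsection{The gains are constant}

Let $n=1$, and consider the star
\begin{equation}\label{star}
\dot x=f(x)+u,\qquad\dot y=f(y)+(x-y),\qquad\dot z=f(z)+2(x-z),
\end{equation}
for which $\rho=\infty$. We show that no constant gain $u=kX$ pins it to $0$ for all $3$-Lipschitz $f$ with $f(0)=0$. Thus Theorem 1 needs its time-varying gains.

We construct a continuous path of pairs $(f,X)$ with $X\ne0$ and $\dot y=\dot z=0$. First take $f(r)=\mu r$ and
\[
X=\big((1-\mu)(2-\mu),\ 2-\mu,\ 2-2\mu\big)^\top,\qquad-1\le\mu\le3 .
\]
Continue with $X=(2-8\theta,\,-1-2\theta,\,-4)^\top$ for $0\le\theta\le1$. On this part, $f$ is continuous with $f(0)=0$. It has slope $(3-6\theta)/(1+2\theta)$ to the right of $y$ and slope $(9-10\theta)/(3-2\theta)$ to the left of $y$. All slopes lie in $[-1,3]$.

The path leads from $(6,3,4)^\top$ to $-(6,3,4)^\top$, and $f(r)=-r$ at both ends. Hence $\dot x=f(x)+kX$ vanishes somewhere on it. At that point the closed loop has a nonzero equilibrium.

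\subsection{A hypothesis is removed}

In each case below the rank condition holds, but from some initial states no input pins the network to $0$. In (\ref{star}), the quantity $w=2y-z$ satisfies $\dot w=2f(y)-f(z)-2y+2z$.

\emph{The Lipschitz constant grows logarithmically.} Let $f(r)=4r+r\log_4(1+r^2)$. Then $f'\ge4$, and
\[
|2f(y)-f(2y)+2y|=|2y|\log_4\Big(1+\frac3{1+4y^2}\Big)<2 .
\]
For $w\ge0$ this gives $\dot w\ge f(2y)-f(z)-2w-2\ge2w-2$. So $w\to\infty$ if $w(0)>1$.

\emph{One weight is negative.} Replace the weight $2$ in (\ref{star}) by $-1$, and let $f(r)=|r|$. Then $\frac{d}{dt}(y+z)=|y|-y+|z|+z\ge0$.

\emph{The nodes are not identical.} Give the two leaves of (\ref{star}) the fields $2y$ and $3z$. Then $\dot w=w$.

\section{Conclusions}

For identical Lipschitz nodes, the possibility of pinning by one controller is decided by the linear test $c\rho>L$. Strong coupling is needed only for the modes that the pinned node cannot control. If the controller reads only that node, it is also needed for the modes that the node cannot observe. On almost every weighted connected undirected graph there are no modes of either kind, and any positive coupling strength suffices.

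These are existence results. The gains and transients in our construction are very large, and we have not estimated the least control effort. Theorem 4 uses a known $f$ and a bound on the initial error. Condition (\ref{lip}) is stronger than the one-sided condition of \cite{CLL}, and we do not know whether one controller suffices at every coupling strength under that weaker assumption.

\end{document}
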